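\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{enumerate,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Gr}{Gr}
\newcommand{\ve}{\varepsilon}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
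\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Hilbert's 17th problem and partial commutation]{Hilbert's 17th problem for partially commuting variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let a graph prescribe which of several hermitian matrix variables commute. This paper settles Hilbert's 17th problem for every such graph: all positive semidefinite rational functions are sums of hermitian squares of rational functions if and only if the graph has no induced path on three vertices. The theorems of Artin and Vol\v{c}i\v{c} are the cases of a complete and an edgeless graph. The accompanying decision problem is also settled: positivity of polynomials is decidable if and only if the graph has no induced path or cycle on four vertices. For all other graphs there is no complete system of verifiable positivity certificates. The affirmative part is derived from an exact Positivstellensatz for free products of basic open semialgebraic sets, which assumes neither convexity nor boundedness. The counterexample rests on a free version of Cassels' theorem, which also shows that the free skew field has infinite Pythagoras number.
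\end{abstract}

\maketitle

\section{Introduction}

Two classical theorems govern polynomial inequalities in real variables. Artin's solution of Hilbert's 17th problem \cite{Art} writes every nonnegative rational function as a sum of squares, and Tarski's theorem \cite{Tar} decides whether a given polynomial is nonnegative. Much of real algebraic geometry \cite{BCR} grew out of these two results.

Both have counterparts for hermitian matrix variables of unrestricted size. Helton \cite{Hel} and McCullough \cite{McC} showed that positive semidefinite noncommutative polynomials are sums of hermitian squares. The rational version was obtained in \cite{KPV} for functions without hermitian singularities and by Vol\v{c}i\v{c} \cite{Vol} in general; see \cite{JKV} for operator coefficients. Hilbert's problem therefore has an affirmative answer when all the variables commute, and also when no two of them do. Many inequalities lie between these extremes. A scalar parameter in a matrix inequality is a variable that commutes with all the others, and compatible observables of a quantum system commute with each other but not with the remaining ones \cite{DLTW}. For two mutually commuting families of free variables, Mehta, Slofstra and Zhao \cite{MSZ} proved that operator positivity is undecidable. This paper determines what happens for an arbitrary pattern of commutation relations.

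Let $G$ be a simple graph whose vertices are the variables $x_1,\dots,x_g$. A $G$-tuple is a tuple of hermitian matrices $X_1,\dots,X_g$ of a common size such that $X_i$ and $X_j$ commute whenever $x_i$ and $x_j$ are adjacent. Rational expressions, identified when they agree on $G$-tuples, form a $*$-algebra $\cR_G$. It is the field $\C(x_1,\dots,x_g)$ if $G$ is complete and the free skew field if $G$ has no edges. An element of $\cR_G$ is positive if its values at $G$-tuples are positive semidefinite. Let $P_n$ and $C_n$ denote the path and the cycle on $n$ vertices.

\begin{thmA}\label{ta:1}
Let $G$ be a finite graph.
\begin{enumerate}[\rm(1)]
\item Every positive element of $\cR_G$ is a sum of hermitian squares in $\cR_G$ if and only if $G$ has no induced $P_3$.
\item Positivity on $G$-tuples of polynomials with coefficients in $\Q(i)$ is decidable if and only if $G$ has no induced $P_4$ and no induced $C_4$. For all other graphs the set of positive polynomials is not recursively enumerable.
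\end{enumerate}
\end{thmA}

Part (1) combines Corollary \ref{c:H17} and Theorem \ref{t:counter}, and part (2) combines Theorems \ref{t:dec} and \ref{t:undec}. By (1), a single scalar parameter destroys the theorem of \cite{Vol}. For example, if $t$ commutes with $y$ and $z$, then
\begin{equation}\label{e:f}
f=y^4-z^4-4(1+t^2)(y-z)+6(z^3-1-t^2)^2
\end{equation}
is positive but is not a sum of hermitian squares of rational functions. By (2), no algorithmically verifiable certificate can capture positivity in four variables subject to $[a,b]=[b,c]=[c,d]=0$. The class of graphs in (2) is familiar from the theory of trace languages and graph groups \cite{AH,LS}.

A graph has no induced $P_3$ exactly when it is a disjoint union of cliques. For these graphs, arbitrary strict polynomial inequalities may be imposed within each clique.

\begin{thmA}\label{ta:2}
Let $G$ be the disjoint union of cliques $G_1,\dots,G_m$. For each $i$ let $\cH_i$ be a finite set of real polynomials in the variables of $G_i$ that are simultaneously positive at some real point. Then $r\in\cR_G$ is positive semidefinite at every $G$-tuple $X$ in its domain with $h(X)\succ0$ for all $h\in\bigcup_i\cH_i$ if and only if
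$$r=s_1^*h_1s_1+\cdots+s_n^*h_ns_n,$$
where $s_k\in\cR_G$ and each $h_k$ is a (possibly empty) product of elements of a single $\cH_i$.
\end{thmA}

Theorem \ref{ta:2} follows from Theorem \ref{t:split}, which reduces positivity on a product of free open sets to positivity on the factors. As in \cite{Vol}, the difficulty is that duality produces tuples at which $r$ may be undefined. In \cite{Vol} they are moved into the domain by completing a linear pencil, a step that does not preserve commutation. We instead adjoin a generic direct summand and rotate the cliques against each other (Theorem \ref{t:approx}). For edgeless graphs this gives a new proof of the solution of Hilbert's 17th problem in \cite{Vol}.

The analysis of \eqref{e:f} relies on a noncommutative analog of Cassels' theorem \cite{Cas}, which removes the free variables from denominators (Theorem \ref{t:cassels}). It also shows that two classical refinements of Hilbert's problem fail in the free skew field (Corollary \ref{c:pyth}). There is no bound on the number of squares like Pfister's \cite{Pfi}, and a positive polynomial with rational coefficients need not have a certificate defined over $\Q(i)$. The first statement was known for certificates with one polynomial multiplier \cite{Har}. The second is in contrast with Scheiderer's commutative examples \cite{Sch}, where denominators remove the obstruction.

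\section{Preliminaries}\label{s2}

This section adapts the construction of the free skew field through matrix evaluations \cite{KVV,Vol} to $G$-tuples.

\subsection{Expressions and their domains}

A {\bf formal rational expression} $r$ is built from complex scalars and $x_1,\dots,x_g$ by addition, multiplication and inversion. Its {\bf domain} $\dom r$ is the set of $G$-tuples at which all the inverses exist, and $r$ is {\bf non-degenerate} if $\dom r\ne\emptyset$. By \cite[Theorem 4.2 and Algorithm 4.3]{HMS} (see \cite[Section 2.3]{Vol}), such an $r$ has a {\bf linear representation}. This consists of vectors $u,v\in\C^e$ and an $e\times e$ affine pencil $M$ such that
\begin{enumerate}[(i)]
\item if $r$ can be evaluated at a tuple $a$ in a unital $\C$-algebra, then $M(a)$ is invertible and $r(a)=u^*M(a)^{-1}v$;
\item $r$ can be evaluated at every matrix tuple $X$ with $\det M(X)\neq0$.
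\end{enumerate}

A {\bf free open set} is a nonempty set of $G$-tuples that is relatively open in each size and closed under direct sums and unitary conjugation.

\begin{lem}\label{l:gen}
Let $r$ be non-degenerate and let $\cD$ be a free open set.
\begin{enumerate}[\rm(i)]
\item For each $X\in\cD$, some ampliation $X\otimes I$ is a limit of points of $\cD\cap\dom r$. In particular, $\cD\cap\dom r$ is a free open set.
\item If $r$ vanishes on $\cD\cap\dom r$, then it vanishes on $\dom r$.
\end{enumerate}
\end{lem}

\begin{proof}
For $X\in\cD$, $W\in\dom r$ and $\ve\in\R$, the tuple
$$X_\ve=(1-\ve)X\otimes I+\ve I\otimes W$$
is a $G$-tuple, and it lies in $\cD$ for small $\ve$. The polynomial $\det M(X_\ve)$ is nonzero at $\ve=1$, so it has finitely many roots. This proves (i). In (ii), the rational function $\ve\mapsto r(X_\ve)$ vanishes for small $\ve\ne0$, and hence also at $\ve=1$.
\end{proof}

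\subsection{Rational functions}

Call two non-degenerate expressions equivalent if they agree on the intersection of their domains. By Lemma \ref{l:gen} this is an equivalence relation, and the classes form an algebra $\cR_G$. It carries the involution that fixes the variables and conjugates the scalars. If $G'$ is an induced subgraph of $G$, then $\cR_{G'}\subseteq\cR_G$, because a $G'$-tuple can be completed to a $G$-tuple by zeros.

When evaluating elements of $\cR_G$ we tacitly fix representatives. We say that $r\in\cR_G$ is {\bf positive on} a free open set $\cD$ if $r(X)\succeq0$ for all $X\in\cD\cap\dom r$. By Lemma \ref{l:gen}, this does not depend on the representative, is unaffected by intersecting $\cD$ with finitely many nonempty domains, and implies $r=r^*$.

If $G$ is a clique, then $G$-tuples are simultaneously diagonalizable, so $\cR_G=\C(x_1,\dots,x_g)$. Inverses of arbitrary nonzero elements will be needed only in the following case.

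\begin{lem}\label{l:field}
If $G$ is a disjoint union of cliques, then $\cR_G$ is a skew field.
\end{lem}

\begin{proof}
Suppose $r(X)\ne0$. The matrices $X_j$ in the $i$th clique have the form $p_j(Y_i)$ for a hermitian matrix $Y_i$ and real univariate polynomials $p_j$. Substituting $p_j(y_i)$ for $x_j$ in $r$ gives a nonzero element of the free skew field in the variables $y_i$. By \cite{KVV} and Zariski density of hermitian matrices, the substituted expression has an invertible value at some hermitian tuple $Y'$. Then $r$ is invertible at the $G$-tuple formed by the $p_j(Y_i')$, so $r^{-1}$ is non-degenerate.
\end{proof}

\section{An approximation theorem}\label{s3}

In this section and the next, $G$ is the disjoint union of graphs $G_1,\dots,G_m$, each of which is a disjoint union of cliques. Write $K_i=\cR_{G_i}$, and split $G$-tuples accordingly as $X=(X^{(1)},\dots,X^{(m)})$. Given free open sets $\cD_i$ of $G_i$-tuples, their {\bf product} is the free open set
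$$\cD=\{X\colon X^{(i)}\in\cD_i \text{ for all } i\}.$$

Fix a column $w\in\cR_G^N$ whose entries are linearly independent over $\C$. For each $i$ let $w^{(i)}$ be a maximal subcolumn whose entries are left linearly independent over the skew field $K_i$. Up to a reordering of coordinates that depends on $i$, there is a matrix $Q_i$ over $K_i$ such that
\begin{equation}\label{e:rel}
w=\Gamma_iw^{(i)},\quad R_iw=0,\qquad\text{where}\quad
\Gamma_i=\begin{pmatrix}I\\Q_i\end{pmatrix},\quad R_i=\begin{pmatrix}-Q_i&I\end{pmatrix}.
\end{equation}
Shrink $\cD_i$ so that $Q_i$ is defined on it. At each point of $\cD_i$, the matrix $R_i$ is then surjective, and its kernel is the range of $\Gamma_i$. Let $R=\col(R_1,\dots,R_m)$ be the matrix obtained by stacking the $R_i$.

For $\zeta\in\C^N\otimes\C^n$ with components $\zeta_1,\dots,\zeta_N\in\C^n$, let $\Gr(\zeta)=(\zeta_b^*\zeta_a)_{a,b}$ be its {\bf Gram matrix}. Thus $\zeta^*(F\otimes I)\zeta=\tr(F\Gr(\zeta))$ for every $N\times N$ matrix $F$.

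If $X\in\cD\cap\dom w$, then $\ker R(X)$ contains all the vectors $w(X)\psi$. At special tuples the kernel may be larger. We will show that the additional vectors are limits of kernel vectors at generic tuples.

\begin{lem}\label{l:pert}
Let $A(\ve)$ be a smooth family of matrices, and let $\phi:\ker A(0)\to\coker A(0)$ be induced by $A'(0)$. Then $\rk A(\ve)\ge\rk A(0)+\rk\phi$ for small $\ve\ne0$. If $\phi$ is surjective, then so is $A(\ve)$ for small $\ve\neq0$, and every vector of $\ker\phi$ is a limit of vectors in $\ker A(\ve)$ as $\ve\to0$.
\end{lem}

\begin{proof}
Let $\Pi$ be the orthogonal projection onto $(\ran A(0))^\perp$. For $\ve\ne0$, the matrix $B(\ve)=(I-\Pi+\ve^{-1}\Pi)A(\ve)$ has the same kernel as $A(\ve)$. It converges to $A(0)+\Pi A'(0)$, whose kernel is $\ker\phi$ and whose rank is $\rk A(0)+\rk\phi$. Rank is lower semicontinuous, and the projection $I-B^*(BB^*)^{-1}B$ onto $\ker B$ depends continuously on a surjective matrix $B$.
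\end{proof}

Given $X\in\cD$ and unitary matrices $V=(V_1,\dots,V_m)$, let $X_V$ be the tuple with parts $V_i^*X^{(i)}V_i$. There are no edges between distinct $G_i$, so $X_V\in\cD$. Moreover, $R(X_V)$ has the same kernel and rank as
\begin{equation}\label{e:rot}
\col\big(R_i(X)(I\otimes V_i)\big)_{i=1}^m.
\end{equation}

\begin{lem}\label{l:onto}
There exist $Y\in\cD$ and $\omega\in\ker R(Y)$ such that $R(Y)$ is surjective and $\omega_1,\dots,\omega_N$ are linearly independent.
\end{lem}

\begin{proof}
No nontrivial linear combination of the $w_a$ vanishes on $\cD\cap\dom w$, by Lemma \ref{l:gen}. Taking a finite direct sum, we find a point $Y$ of this set for which the matrices $w_a(Y)$ are linearly independent. Replace $Y$ by $Y\otimes I$, with both factors of the same size, and let $\psi=\sum_je_j\otimes e_j$. Then the vectors $w_a(Y)\psi$ are linearly independent.

The conditions that $Y_V\in\dom w$ and that the $w_a(Y_V)\psi$ are linearly independent define a nonempty open set of $V$. Choose $V$ in this set maximizing $\rk R(Y_V)$, rename $Y_V$ as $Y$, and put $\omega=w(Y)\psi$. Apply Lemma \ref{l:pert} to \eqref{e:rot} at $Y$, with $V_i=\exp(\ve T_i)$ for skew-hermitian $T_i$. Maximality of the rank forces $\phi=0$, so
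\begin{equation}\label{e:range}
\col\big(R_i(Y)(I\otimes T_i)\omega\big)_i\in\ran R(Y).
\end{equation}
By complex linearity, \eqref{e:range} holds for all matrices $T_i$. The components of $\omega$ are independent, so the vectors $(I\otimes T_i)\omega$ can be prescribed arbitrarily. Since every $R_i(Y)$ is surjective, the left-hand side of \eqref{e:range} exhausts the codomain of $R(Y)$.
\end{proof}

\begin{thm}\label{t:approx}
Let $r$ be a non-degenerate expression, $X\in\cD$ and $\zeta\in\ker R(X)$. Then $\Gr(\zeta)$ lies in the closure of
\begin{equation}\label{e:good}
\{\Gr(\eta)\colon Z\in\cD\cap\dom r,\ \eta\in\ker R(Z)\}.
\end{equation}
\end{thm}

\begin{proof}
Suppose first that $R(X)$ is surjective. By Lemma \ref{l:gen}, some $X\otimes I$ is a limit of points $Z\in\cD\cap\dom r$. Since $R(X\otimes I)$ is surjective, $\zeta\otimes e_1$ is a limit of vectors in $\ker R(Z)$, as required.

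In general, let $\kappa^1,\dots,\kappa^c$ span a complement of $\ran R(X)$, and write $\kappa^l=\col(\kappa^l_i)_i$ according to the blocks of $R$. Let $\widetilde Y$ be the direct sum of $c$ copies of the tuple $Y$ from Lemma \ref{l:onto}. Let $\omega^1,\dots,\omega^c\in\ker R(\widetilde Y)$ be the corresponding copies of $\omega$. Their $cN$ components are linearly independent and each $R_i(X)$ is surjective, so there are rectangular matrices $T_i$ with
$$R_i(X)(I\otimes T_i)\omega^l=\kappa_i^l\qquad\text{for all } i,l.$$
Apply Lemma \ref{l:pert} to the family \eqref{e:rot} for the tuple $X\oplus\widetilde Y$ and
$$V_i(\ve)=\exp\left(\ve\begin{pmatrix}0&T_i\\-T_i^*&0\end{pmatrix}\right).$$
Since $R(\widetilde Y)$ is surjective, the cokernel at $\ve=0$ is $\coker R(X)$. The map $\phi$ sends $0\oplus\omega^l$ to the class of $\kappa^l$, so it is surjective. The derivative of the family sends $\zeta\oplus0$ into the summand belonging to $\widetilde Y$, so $\phi(\zeta\oplus0)=0$.

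Hence $R$ is surjective at $(X\oplus\widetilde Y)_{V(\ve)}\in\cD$ for small $\ve\ne0$, and its kernel there contains vectors $\zeta_\ve\to\zeta\oplus0$. Each $\Gr(\zeta_\ve)$ is in the closure of \eqref{e:good} by the first paragraph, and therefore so is $\Gr(\zeta)$.
\end{proof}

\section{Positive rational functions on products}\label{s4}

We now combine Theorem \ref{t:approx} with convex duality. The factors are glued along a common subspace, as in the construction of free products of completely positive maps \cite{Boc}.

\begin{thm}[Splitting of positivity]\label{t:split}
Let $\cD$ be the product of free open sets $\cD_1,\dots,\cD_m$. Then $r\in\cR_G$ is positive on $\cD$ if and only if
$$r=\sum_{i=1}^m\sum_{k=1}^{N} s_{ik}^*\,p_{ik}\,s_{ik},$$
where $s_{ik}\in\cR_G$, and $p_{ik}\in K_i$ is positive on $\cD_i$. If $r$ has a linear representation of size $e$, one can take $N\le(g+1)e+1$.
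\end{thm}

\begin{proof}
Such a sum is clearly positive on $\cD$. Conversely, let $r$ be positive on $\cD$, let $(u,M,v)$ be a linear representation of $r$, and put $\xi=M^{-1}v\in\cR_G^e$. Let $E\subset\cR_G$ be the complex span of $1$, the $\xi_a$ and the $x_j\xi_a$. Let $w$ list a basis of $E$, and adopt the notation of Section \ref{s3}. There are constant rows $\alpha,\beta$ with $\alpha w=1$ and $\beta w=r$. The hermitian matrix $F=\frac12(\alpha^*\beta+\beta^*\alpha)$ satisfies $w^*Fw=r$.

We claim that
\begin{equation}\label{e:weak}
\tr(F\Gr(\zeta))\ge0\qquad\text{for all } X\in\cD,\ \zeta\in\ker R(X).
\end{equation}
By Theorem \ref{t:approx} we may assume that $X\in\dom r$. Let $\lambda$ be the linear map on $E$ with $\lambda(w_a)=\zeta_a$. Suppose that $s=\sigma w$ and $x_js=\sigma'w$ for constant rows $\sigma,\sigma'$ and a vertex $x_j$ of $G_i$. Then $(x_j\sigma-\sigma')\Gamma_iw^{(i)}=0$, so $(x_j\sigma-\sigma')\Gamma_i=0$ by the independence of $w^{(i)}$. Since $\zeta\in\ran\Gamma_i(X)$, we get $\lambda(x_js)=X_j\lambda(s)$. Applying $\lambda$ entrywise to $M\xi=v$ and $r=u^*\xi$ now gives $\lambda(r)=r(X)\lambda(1)$. Therefore $\tr(F\Gr(\zeta))=\lambda(1)^*r(X)\lambda(1)\ge0$, which proves \eqref{e:weak}.

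Consider the sets
$$\cC_i=\{\Gr(\zeta)\colon X\in\cD_i,\ \zeta\in\ker R_i(X)\}.$$
They are convex cones because $\cD_i$ is closed under direct sums. A hermitian matrix $F_i$ lies in the dual cone $\cC_i^\vee$ exactly when $\Gamma_i^*F_i\Gamma_i$ is positive semidefinite on $\cD_i$.

Take a matrix in $\bigcap_i\cC_i$, realized by pairs $(X^{(i)},\zeta^{(i)})$. Replacing each $X^{(i)}$ by a direct sum of its copies, and padding $\zeta^{(i)}$ with zeros, we make all the sizes equal. Families of vectors with equal Gram matrices differ by a unitary, so after conjugating the $X^{(i)}$ we may assume that all the $\zeta^{(i)}$ coincide. Thus \eqref{e:weak} says that $F\in(\bigcap_i\cC_i)^\vee$.

Next we show that the relative interiors of the $\cC_i$ meet. The Gram matrices of the vectors $w(Y)\psi$ with $Y\in\cD\cap\dom w$ form a convex cone $\cC_0\subseteq\bigcap_i\cC_i$. Let $\Omega$ be in the relative interior of $\cC_0$, and suppose that $F_i\in\cC_i^\vee$ satisfies $\tr(F_i\Omega)=0$. Then $F_i$ annihilates $\cC_0$. Writing $P_i=\Gamma_i^*F_i\Gamma_i$, we have $(w^{(i)})^*P_iw^{(i)}=0$ and $P_i\succeq0$ on $\cD\cap\dom w$. Hence $P_iw^{(i)}$ vanishes there, and so $P_iw^{(i)}=0$ by Lemma \ref{l:gen}. Independence of $w^{(i)}$ over $K_i$ gives $P_i=0$, so $F_i$ annihilates $\cC_i$. This shows that $\Omega$ is in the relative interior of every $\cC_i$.

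For convex cones whose relative interiors meet, the dual of the intersection is the sum of the duals \cite[Corollary 16.4.2]{Roc}. Thus $F=\sum_iF_i$ with $F_i\in\cC_i^\vee$, and
$$r=w^*Fw=\sum_i (w^{(i)})^*\,(\Gamma_i^*F_i\Gamma_i)\,w^{(i)}.$$
Finally, diagonalize the hermitian matrix $\Gamma_i^*F_i\Gamma_i$ by a congruence over the skew field $K_i$. The diagonal entries are positive on $\cD_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ta:2}]
Sufficiency is clear. For necessity, apply Theorem \ref{t:split} to the sets $\cD_i=\{X\colon h(X)\succ0\text{ for } h\in\cH_i\}$. Each $p_{ik}$ is a real rational function in commuting variables. It is nonnegative, where defined, on the nonempty open set on which all $h\in\cH_i$ are positive. By the classical Positivstellensatz \cite[Theorem 4.4.2]{BCR}, it is a sum of terms $q^2h=q^*hq$, where $q$ is a real rational function and $h$ is a product of elements of $\cH_i$.
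\end{proof}

Taking all $\cH_i$ empty gives the affirmative half of Theorem \ref{ta:1}(1).

\begin{cor}\label{c:H17}
If $G$ has no induced $P_3$, then every positive element of $\cR_G$ is a sum of hermitian squares in $\cR_G$.
\end{cor}

\begin{rem}
A factor $G_i$ in Theorem \ref{t:split} may also be edgeless, with $\cD_i$ given by a monic linear matrix inequality $L\succ0$. Combined with the rational convex Positivstellensatz of \cite{Vol}, this allows any number of such factors in Theorem \ref{ta:2}. Each contributes terms $s^*Ls$ with $s$ a column over $\cR_G$.
\end{rem}

\section{Cancellation of denominators}\label{s5}

In this section we prove the negative half of Theorem \ref{ta:1}(1). Let $\Bbbk$ be a formally real field and $K=\Bbbk(i)$, with the conjugation that fixes $\Bbbk$. Then $P^*P\neq0$ for every nonzero matrix $P$ over $K$. The algebras of noncommutative polynomials and power series over $K$ carry the involution that fixes the variables, so $w^*$ is the reversal of a word $w$. The coefficient of $w$ in a series $R$ is denoted $R_w$.

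\subsection{A free Cassels theorem}

A matrix of series is {\bf rational} if it equals $CL^{-1}B$, where $L=I-\sum_jA_jx_j$ and $A_j,B,C$ are matrices over $K$. The following proof removes the poles with a single unitary rational factor; such factors were studied over $\C$ in \cite{AKV}.

\begin{thm}\label{t:cassels}
Let $R$ be a rational matrix of series over $K$. If $R^*R$ is a matrix polynomial, then $R^*R=P^*P$ for a matrix polynomial $P$ over $K$ of the same size as $R$.
\end{thm}

\begin{proof}
Write $R=CL^{-1}B$ with $L$ of size $e$, so that $R_w=CA_wB$ for $A_w=w(A)$. Passing to a subquotient of $K^e$, we may assume that the columns of the $A_wB$ span $K^e$, and that $\ker C$ contains no nonzero subspace invariant under all $A_j$.

Call a word long if its length exceeds $\deg R^*R$. Let $V$ be the span of the columns of $A_uB$ for long $u$. If $V=0$, then $R$ is a polynomial. Otherwise let the columns of $J$ be a basis of $V$. Since $V$ is invariant, $A_jJ=JA_j'$ for some matrices $A_j'$. Put $C'=CJ$ and $L'=I-\sum_jA_j'x_j$.

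If $u$ is long and $v$ is arbitrary, the coefficient of $u^*v$ in $R^*R$ vanishes. That is,
\begin{equation}\label{e:cut}
\Phi(u,v):=\sum_{u=u_1u_2}R_{u_2}^*R_{u_1^*v}
=-\sum_{v=v_1v_2,\ v_1\ne1}R_{v_1^*u}^*R_{v_2}.
\end{equation}
The first sum is a matrix depending only on $u$, multiplied on the right by $A_vB$. The second is a matrix depending only on $v$, multiplied on the left by $(A_uB)^*$. Hence
$$(A_uB\mu,\ A_vB\nu)\mapsto\mu^*\Phi(u,v)\nu$$
extends to a well-defined sesquilinear form on $V\times K^e$. Write it as $(J\eta,\xi)\mapsto \eta^*H'\xi$, and put $H=C'^*C-H'$ and $\Sigma=HJ$.

From \eqref{e:cut} we read off
\begin{gather*}
\Phi(u,1)=0,\qquad \Phi(x_ju,v)=\Phi(u,x_jv)+R_{x_ju}^*R_v,\\
\Phi(u,v)+\Phi(v,u)^*=R_u^*R_v\quad\text{if $v$ is also long}.
\end{gather*}
These identities say that $H'B=0$, $A_j'^*H+H'A_j=0$ and $H'J=\Sigma^*$. Consequently
\begin{equation}\label{e:lyap}
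C'^*C=L'^*H+H'L,\qquad C'^*C'=L'^*\Sigma+\Sigma^*L'.
\end{equation}

The matrix $\Sigma$ is invertible. Indeed, \eqref{e:lyap} gives $\Sigma+\Sigma^*=C'^*C'$ and $A_j'^*\Sigma+\Sigma^*A_j'=0$. If $\Sigma\eta=0$ or $\Sigma^*\eta=0$, then $\eta^*C'^*C'\eta=0$, so $C'\eta=0$. Thus $\ker\Sigma=\ker\Sigma^*\subseteq\ker C'$, and this kernel is invariant under the $A_j'$. Its image under $J$ is an invariant subspace of $\ker C$, so it is zero.

Let $T=L'^*\Sigma$ and $U=I-C'T^{-1}C'^*$. Since $C'^*C'=T+T^*$, we have $U^*U=I$. By \eqref{e:lyap} and $H'B=0$ we have $C'^*R=L'^*HL^{-1}B$, and so
$$UR=C(I-J\Sigma^{-1}H)L^{-1}B.$$
The matrix $I-J\Sigma^{-1}H$ annihilates $V$. Hence no long word occurs in $P=UR$.
\end{proof}

Rational functions in $\cR_G$ need not have power series expansions. The next proposition gets around this with the deformation from Lemma \ref{l:gen}.

\begin{prop}\label{p:spec}
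Let $y,z$ be nonadjacent vertices of $G$, and let $f$ be a polynomial in $y,z$ and possibly a third vertex $t$. If $f$ is a sum of $n$ hermitian squares in $\cR_G$, then
$$fI_N=P^*P$$
for some $N\in\N$ and an $nN\times N$ matrix $P$ over $\C(t)\langle y,z\rangle$, where $t$ is central.

If $G$ is edgeless, $f$ involves only $y,z$, and the squares are given by expressions with scalars in $\Q(i)$, then $P$ can be taken over $\Q(i)\langle y,z\rangle$.
\end{prop}

\begin{proof}
Let $f=\sum_{k=1}^nr_k^*r_k$, and let $W$ be a $G$-tuple of size $N$ in the domain of every $r_k$. Let $\ve$ be a central hermitian variable. Let $\Xi$ be the tuple of $N\times N$ matrices over $\C[t,\ve]\langle y,z\rangle$ given by
$$\Xi_j=\begin{cases}\ve W_j+(1-\ve)x_jI_N&\text{if }x_j\in\{t,y,z\},\\ \ve W_j&\text{otherwise.}\end{cases}$$
If $(u,M,v)$ is a linear representation of $r_k$, then $M(\Xi)$ is an affine pencil in $y,z$. Its constant term equals $M(W)$ at $\ve=1$, so it is invertible over $K=\C(t,\ve)$. Stacking the matrices $(u^*\otimes I)M(\Xi)^{-1}(v\otimes I)$ for $k=1,\dots,n$ gives a rational $nN\times N$ matrix $R$ of series over $K$.

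Assign to $(t,\ve)$ real values at which these constant terms are invertible, and to $y,z$ small hermitian matrices of any size. Because $y,z$ are nonadjacent, $\Xi$ becomes a $G$-tuple, and $R$ converges to the value of $\col(r_k)_k$ at it. So every homogeneous component of $R^*R-f(\Xi)$ vanishes on hermitian pairs of all sizes, for a dense set of real $(t,\ve)$. Hence $R^*R=f(\Xi)$.

By Theorem \ref{t:cassels}, $f(\Xi)=P^*P$ for a matrix $P$ over $K\langle y,z\rangle$. Suppose that the coefficients of $P$ have a pole along $\ve=0$, of maximal order $l>0$. Then $P_0=(\ve^lP)|_{\ve=0}$ is a nonzero matrix over $\C(t)\langle y,z\rangle$ with $P_0^*P_0=0$. This is impossible, as one sees from the coefficient of $w^*w$ for a longest word $w$ of $P_0$. We may therefore set $\ve=0$, which proves the first statement.

For the second statement, choose $W$ with entries in $\Q(i)$ and work over $K=\Q(i)(\ve)$.
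\end{proof}

\subsection{The counterexample}

We use the observation behind the Newton chip method \cite{BKP}. If a word $w$ occurs in a matrix polynomial $P$ over $K$ and is not a proper suffix of another word of $P$, then
\begin{equation}\label{e:chip}
(P^*P)_{w^*w}=P_w^*P_w\ne0.
\end{equation}

\begin{lem}\label{l:sep}
Let $p,q$ be univariate polynomials over $\Bbbk$. If $p(y)+q(z)$ is a sum of hermitian squares in $K\langle y,z\rangle$, then there is $h\in\Bbbk$ such that $p-h$ and $q+h$ are sums of hermitian squares of univariate polynomials over $K$.
\end{lem}

\begin{proof}
Write $p(y)+q(z)=P^*P$ for a column $P$. If some word of $P$ contained both $y$ and $z$, a longest such word would contradict \eqref{e:chip}. So $P=P_0+P_1(y)+P_2(z)$, where $P_0$ is constant and $P_1,P_2$ have no constant terms. Let $V$ be the span of the coefficients of $P_1$. The words $y^kz^l$ with $k,l\ge1$ do not occur in $P^*P$, so the coefficients of $P_2$ lie in $V^\perp$. The standard hermitian form over $K$ is anisotropic, so $P_0=P_0'+P_0''$ with $P_0'\in V$ and $P_0''\in V^\perp$. Then
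$$p(y)+q(z)=(P_0'+P_1)^*(P_0'+P_1)+(P_0''+P_2)^*(P_0''+P_2).$$
The first term on the right depends only on $y$, and the second only on $z$.
\end{proof}

\begin{thm}\label{t:counter}
Suppose that $t$ is adjacent in $G$ to the nonadjacent vertices $y$ and $z$. Then the polynomial \eqref{e:f} is positive, but it is not a sum of hermitian squares in $\cR_G$.
\end{thm}

\begin{proof}
Let $\theta=(1+t^2)^{1/3}$. Then $f=p(y)+q(z)$ for
$$p(s)=s^4-4\theta^3s,\qquad q(s)=6(s^3-\theta^3)^2-p(s).$$
With $\rho=s^2+2\theta s+3\theta^2$ and $\sigma=s^2+\theta s+\theta^2$ we have
\begin{equation}\label{e:min}
p(s)+3\theta^4=(s-\theta)^2\rho,\qquad q(s)-3\theta^4=(s-\theta)^2(6\sigma^2-\rho).
\end{equation}
For real $s,t$ we have $\sigma\ge\frac34\theta^2\ge\frac34$ and $0\le\rho\le4\sigma\le6\sigma^2$. So both expressions in \eqref{e:min} are nonnegative. In a $G$-tuple, each eigenspace of the matrix assigned to $t$ reduces the matrices $Y,Z$ assigned to $y,z$. On it, $p(Y)\succeq-3\theta^4I$ and $q(Z)\succeq3\theta^4I$. Hence $f$ is positive.

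Suppose that $f$ is a sum of hermitian squares in $\cR_G$. The first column of $P$ in Proposition \ref{p:spec} shows that it is one in $\C(t)\langle y,z\rangle$. By Lemma \ref{l:sep} there is $h\in\R(t)$ such that $p-h$ and $q+h$ are nonnegative on $\R$ for all but finitely many real $t$. Setting $s=\theta$ in \eqref{e:min} gives $h=-3(1+t^2)^{4/3}$, which is not a rational function.
\end{proof}

\begin{cor}\label{c:pyth}
The following hold in a free skew field with hermitian generators $y,z,\dots$
\begin{enumerate}[\rm(i)]
\item The sum of $w^*w$ over all words $w$ of length $\ell$ in $y,z$ is not a sum of fewer than $2^\ell$ hermitian squares.
\item The positive polynomial $y^4-z^4-8(y-z)+6(z^3-2)^2$ is not a sum of hermitian squares of rational functions defined over $\Q(i)$.
\end{enumerate}
\end{cor}

\begin{proof}
(i) Suppose it is a sum of $n$ hermitian squares, and let $P$ be as in Proposition \ref{p:spec}. By \eqref{e:chip}, $\deg P\le\ell$. Hence $P_u^*P_v=\delta_{uv}I_N$ for words $u,v$ of length $\ell$, and comparing ranks gives $nN\ge2^\ell N$.

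(ii) This is \eqref{e:f} at $t=1$. The proof of Theorem \ref{t:counter}, with the second part of Proposition \ref{p:spec} and $\Bbbk=\Q$, would give $2^{4/3}\in\Q$.
\end{proof}

\section{Deciding positivity}\label{s6}

This section proves Theorem \ref{ta:1}(2). By Tarski's theorem, positivity on $G$-tuples of one given size is decidable. The question is therefore whether the size of a counterexample can be bounded.

\subsection{A bound on the size}

It is convenient to regard $G$-tuples as operators on finite-dimensional Hilbert spaces.

\begin{lem}\label{l:size}
Suppose that $G$ has no induced $P_4$ or $C_4$. There is a computable function $\nu_G$ with the following property. For every $G$-tuple $X$ and vectors $v_1,\dots,v_N$, there are a $G$-tuple $X'$ of size at most $\nu_G(N)$ and vectors $v_1',\dots,v_N'$ such that the families $(v_a,X_jv_a)_{a,j}$ and $(v_a',X_j'v_a')_{a,j}$ have the same Gram matrix.
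\end{lem}

\begin{proof}
We use induction on the number $g$ of vertices, with $\nu_G(N)=N$ for $g=0$. By Wolk's theorem \cite{Wol}, a nonempty graph without induced $P_4$ and $C_4$ is either disconnected or has a vertex adjacent to all the others.

Suppose that $G$ is the disjoint union of nonempty graphs $G_1$ and $G_2$. Embed the span of the $v_a$ and $X_jv_a$ isometrically in a space $H'$ of dimension $(g+1)N+\max_i\nu_{G_i}(N)$. For $i=1,2$, the induction hypothesis gives a $G_i$-tuple on a space $H_i$, together with vectors. Equality of the Gram matrices gives an isometry from a subspace of $H_i$ into $H'$. It takes the new family to the vectors $v_a$ and $X_jv_a$, for $x_j$ in $G_i$. Extend it to an isometry $H_i\to H'$, transport the $G_i$-tuple, and extend it by zero on the orthogonal complement. The two resulting tuples form the desired $G$-tuple on $H'$.

Suppose now that $x_1$ is adjacent to all other vertices. The eigenspaces of $X_1$ reduce $X$, and the Gram matrix is the sum of the Gram matrices of the components in these eigenspaces. Apply the induction hypothesis for $G-x_1$ on each eigenspace, and let $x_1$ act by the same scalar as before. By Carath\'eodory's theorem, the sum is a nonnegative combination of at most $(g+1)^2N^2$ of its terms. Keep only these summands and rescale their vectors.
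\end{proof}

\begin{thm}\label{t:dec}
Suppose that $G$ has no induced $P_4$ or $C_4$, and let $N$ be the number of words of length at most $\delta$. A polynomial $f$ of degree at most $\delta$ is positive if and only if it is positive semidefinite at all $G$-tuples of size at most $\nu_G(N)$. In particular, positivity of polynomials over $\Q(i)$ is decidable.
\end{thm}

\begin{proof}
Given a $G$-tuple $X$ and a vector $\psi$, apply Lemma \ref{l:size} to the vectors $v_w=w(X)\psi$ with $|w|\le\delta$. Linear relations are determined by the Gram matrix, so $X_j'v'_w=v'_{x_jw}$ for $|w|<\delta$. Hence $v_w'=w(X')v_1'$ for $|w|\le\delta$, and $(v_1')^*f(X')v_1'=\psi^*f(X)\psi$.
\end{proof}

\subsection{A closure problem on the line}

For the remaining graphs we store the configurations of a counter machine in the spectrum of one variable. The first step is a reformulation of Minsky's encoding \cite{Min}.

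\begin{lem}\label{l:minsky}
From a two-counter machine one can compute a finite nonempty set $S_0\subset\Z$, an integer $s_*$, and nonconstant affine maps $T_1,\dots,T_{2m}:\R\to\R$ with rational coefficients, with the following property. Let $S$ be the smallest subset of $\R$ that contains $S_0$ and satisfies
\begin{equation}\label{e:rule}
T_{2k-1}(s),\ T_{2k}(s)\in S\quad\Rightarrow\quad s\in S\qquad(k=1,\dots,m).
\end{equation}
Then $S\subseteq\Z$, and $s_*\in S$ if and only if the machine halts when started with empty counters.
\end{lem}

\begin{proof}
We may assume that the machine has states $1,\dots,Q-1$ and a single halting state, which it enters only with empty counters. Write $[j,n]=2(Qn+j)$. The configuration with state $j$ and counters $u,v$ is given the code $[j,2^u3^v]$. Incrementing a counter multiplies $2^u3^v$ by $2$ or $3$, decrementing divides it, and a zero test inspects its residue. So the program is a finite list of transitions
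\begin{equation}\label{e:trans}
[j,pn+r]\longrightarrow[j',p'n+r']\qquad(n=0,1,2,\dots)
\end{equation}
with integers $0\le r<p$ and $0\le r'<p'$.

Let $S_0$ consist of $0$, $-1$ and the initial code, and let $s_*$ be the halting code. Impose the rule $s+1,s+2\in S\Rightarrow s\in S$. For each transition \eqref{e:trans} impose the rule
$$-n,\ [j,pn+r]\in S\quad\Rightarrow\quad[j',p'n+r']\in S\qquad(n\in\R).$$
Expressing $n$ in terms of $s=[j',p'n+r']$ puts it in the form \eqref{e:rule}.

Let $S'$ consist of the nonpositive integers and the codes of the configurations reached by the machine. Clearly $S_0\subseteq S'\subseteq S$, so it suffices to show that $S'$ is closed under the rules. Odd elements of $S'$ are negative, which takes care of the first rule. In the other rules, $-n\in S'$ forces $n\in\Z$. If $n<0$, the conclusion is a negative integer. If $n\ge0$, then $[j,pn+r]$ is positive, so it is the code of a reached configuration, and the conclusion is the code of the next one.
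\end{proof}

The set $S$ cannot be computed from the machine. Nevertheless, the truncated distance function
$$\phi(y)=\min\{1,\dist(y,S)\}$$
satisfies inequalities with computable constants. Put $\pi(y)=\prod_{s\in S_0}(y-s)$.

\begin{lem}\label{l:dist}
One can compute an integer $L\ge1$ such that for all $y\in\R$ and $1\le k\le m$,
$$\phi(y)\le L\big(\phi(T_{2k-1}(y))+\phi(T_{2k}(y))\big),\qquad \phi(y)\le2|\pi(y)|.$$
\end{lem}

\begin{proof}
Choose $M\in\N$ such that every $T_l^{-1}$ is $M$-Lipschitz and maps $\Z$ into $\frac1M\Z$. Let $L=M^2$ and $\sigma=\phi(T_{2k-1}(y))+\phi(T_{2k}(y))$. The first inequality is trivial if $\sigma\ge1/L$. Otherwise there are $y',y''\in\frac1M\Z$ with $T_{2k-1}(y'),T_{2k}(y'')\in S$ and
$$|y-y'|+|y-y''|\le M\sigma<1/M.$$
Then $y'=y''$, and this point is in $S$ by \eqref{e:rule}. So $\phi(y)\le M\sigma$.

For the second inequality, the smallest factor of $|\pi(y)|$ is at least $\phi(y)$. The other factors are at least $\frac12$, and at most one of them is less than $1$.
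\end{proof}

\subsection{Undecidability}

Let $a,b,c,d$ be vertices of $G$ such that $ab,bc,cd$ are edges and $ac,bd$ are not. They induce $C_4$ or $P_4$, according to whether $ad$ is an edge.

Fix the data of Lemmas \ref{l:minsky} and \ref{l:dist}, and let $\ve=1/(4mL)$. For $0\le l\le2m+1$ let $\chi_l$ be the interpolation polynomial over $\Q(i)$ with
$$\chi_l(4l'+j)=\delta_{ll'}\,i^j\qquad(0\le l'\le2m+1,\ 0\le j\le3),$$
and define
$$A_l=a\chi_l(c)a,\qquad B_l=d\chi_l(b)d,\qquad
\mathbf A=\sum_{l=0}^{2m+1}A_l^*A_l,\qquad \mathbf B=\sum_{l=0}^{2m+1}B_l^*B_l.$$
On $G$-tuples, each $A_l$ commutes with $b$ and each $B_l$ commutes with $c$. Let $\mathcal E$ be the following list of polynomials, where $1\le l\le2m$ and $1\le k\le m$:
\begin{align}
&\mathbf A-1, && (\mathbf B-1)A_l,\label{e:r1}\\
&(b-T_l(c))A_l, && (b-c)B_lA_l,\label{e:r2}\\
&B_{2k-1}A_{2k-1}-B_{2k}A_{2k}, && \pi(b)\Big(1-\ve\sum_{k=1}^mB_{2k}A_{2k}\Big),\label{e:r3}\\
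&(b-s_*)A_{2m+1}.\label{e:r4}
\end{align}
To the machine we attach the polynomial
$$f=100\sum_{\rho\in\mathcal E}\rho^*\rho-A_{2m+1}^*A_{2m+1}.$$
Polynomials of this general shape, with a damping factor that keeps the accumulated error bounded, are also the basis of \cite{MSZ}.

\begin{prop}\label{p:sound}
If $s_*\notin S$, then $f$ is positive.
\end{prop}

\begin{proof}
Fix a $G$-tuple and a vector $\psi$, and use the same symbols for polynomials and their values. Let
$$\Delta=\Big(\sum_{\rho\in\mathcal E}\|\rho\psi\|^2\Big)^{1/2},\qquad \mu=\|\phi(b)\psi\|.$$
For any function $\chi:\R\to[0,1]$ and any vector $\eta$ we have
$$\|\chi(b)A_l\eta\|^2\le\langle\mathbf A\eta,\chi(b)^2\eta\rangle
\le\|\chi(b)\eta\|^2+\|(\mathbf A-1)\eta\|\,\|\chi(b)\eta\|.$$
This, and the same computation for $B_l$ and $c$, give
\begin{equation}\label{e:contr}
\begin{split}
\|\chi(b)A_l\eta\|&\le\|\chi(b)\eta\|+\|(\mathbf A-1)\eta\|,\\
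\|\chi(c)B_l\eta\|&\le\|\chi(c)\eta\|+\|(\mathbf B-1)\eta\|.
\end{split}
\end{equation}

Put $\xi_l=B_lA_l\psi$ for $1\le l\le2m$. The function $\phi$ is $1$-Lipschitz, and $b$ commutes with $c$. So \eqref{e:contr}, \eqref{e:r1} and \eqref{e:r2} yield
$$\|\phi(T_l(c))\xi_l\|\le\|\phi(T_l(c))A_l\psi\|+\Delta
\le\|\phi(b)A_l\psi\|+2\Delta\le\mu+3\Delta.$$
By \eqref{e:r3}, $\|\xi_{2k-1}-\xi_{2k}\|\le\Delta$. Together with \eqref{e:r2} and Lemma \ref{l:dist}, this gives
\begin{align*}
\|\phi(b)\xi_{2k}\|&\le\|\phi(c)\xi_{2k}\|+\Delta\\
&\le L\big(\|\phi(T_{2k-1}(c))\xi_{2k-1}\|+\Delta+\|\phi(T_{2k}(c))\xi_{2k}\|\big)+\Delta\\
&\le2L\mu+8L\Delta.
\end{align*}
Now write $\psi=(\psi-\ve\sum_k\xi_{2k})+\ve\sum_k\xi_{2k}$. Using $\phi\le2|\pi|$ and \eqref{e:r3} on the first term, we obtain
$$\mu\le2\Delta+\ve m(2L\mu+8L\Delta)=\tfrac12\mu+4\Delta.$$
Thus $\mu\le8\Delta$.

Since $S\subseteq\Z$ and $s_*\in\Z\setminus S$, we have $\phi(s_*)=1$. Hence $1\le\phi(y)+|y-s_*|$ for all $y\in\R$. By \eqref{e:contr} and \eqref{e:r4},
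$$\|A_{2m+1}\psi\|\le\|\phi(b)A_{2m+1}\psi\|+\Delta\le\mu+2\Delta\le10\Delta.$$
This says that $\psi^*f\psi\ge0$.
\end{proof}

\begin{prop}\label{p:complete}
If $s_*\in S$, then $f$ is not positive.
\end{prop}

\begin{proof}
There is a list of distinct integers $s_1,\dots,s_n=s_*$ with the following property. To each $s_j\notin S_0$ we can assign a rule $k(j)$ such that $T_{2k(j)-1}(s_j)$ and $T_{2k(j)}(s_j)$ occur earlier in the list. Let $H=\C^n$, $D=\diag(s_1,\dots,s_n)$ and $\gamma>0$. For $l\in\{2k-1,2k\}$ define $M_l$ on $H$ by
$$M_le_h=\ve^{-1/2}\gamma^{j-h}e_j\qquad\text{if } k(j)=k\text{ and }s_h=T_l(s_j),$$
and $M_le_h=0$ if there is no such $j$. There is at most one such $j$ because $T_l$ is injective, and it satisfies $j>h$. Let $M_{2m+1}=\gamma e_ne_n^*$. For small $\gamma$ we can choose $M_0$ so that $\sum_{l=0}^{2m+1}M_l^*M_l=I$.

Write $M_l=\sum_{j=0}^3i^jN_{4l+j}^2$ with hermitian matrices $N_0,\dots,N_{8m+7}$, and let $N$ be their stack. On $H\oplus H^{8m+8}$ consider the hermitian matrices
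$$Y=\begin{pmatrix}0&N^*\\N&0\end{pmatrix},\qquad Z=D\oplus\bigoplus_{h=0}^{8m+7}hI.$$
The first summand $H$ reduces $Z$ and $Y\chi_l(Z)Y$, and the restrictions are $D$ and $M_l$. Put
$$a=Y\otimes I,\qquad c=Z\otimes I,\qquad d=I\otimes Y,\qquad b=I\otimes Z,$$
and let all other variables be $0$. This is a $G$-tuple, whether or not $ad$ is an edge. On the reducing subspace $H\otimes H$, the elements $A_l,B_l,c,b$ act as $M_l\otimes I$, $I\otimes M_l$, $D\otimes I$, $I\otimes D$.

Let $\psi=\sum_j\gamma^{2j}e_j\otimes e_j$. The choice of $M_0$ shows that the polynomials \eqref{e:r1} annihilate $\psi$. For $l\in\{2k-1,2k\}$, the vector $A_l\psi$ is a combination of vectors $e_j\otimes e_h$ with $s_h=T_l(s_j)$, and
$$B_lA_l\psi=\ve^{-1}\sum_{k(j)=k}\gamma^{2j}e_j\otimes e_j.$$
In particular, $\psi-\ve\sum_kB_{2k}A_{2k}\psi$ involves only those $e_j\otimes e_j$ with $s_j\in S_0$. So the polynomials \eqref{e:r2} and \eqref{e:r3} annihilate $\psi$. Finally, $A_{2m+1}\psi$ is a nonzero multiple of $e_n\otimes e_n$. Hence \eqref{e:r4} annihilates $\psi$ as well, and $\psi^*f\psi<0$.
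\end{proof}

\begin{thm}\label{t:undec}
If $G$ has an induced $P_4$ or $C_4$, then positivity of polynomials over $\Q(i)$ on $G$-tuples is $\Pi^0_1$-complete. In particular, the set of positive polynomials is not recursively enumerable.
\end{thm}

\begin{proof}
Failure of positivity can be detected by running Tarski's procedure for one size after another, so the problem is in $\Pi_1^0$. The polynomial $f$ is computable from the machine. By Lemma \ref{l:minsky} and Propositions \ref{p:sound} and \ref{p:complete}, it is positive exactly when the machine does not halt. Non-halting of two-counter machines is $\Pi^0_1$-complete \cite{Min}.
\end{proof}

\begin{rem}
The proof of Proposition \ref{p:sound} works for bounded self-adjoint operators on any Hilbert space, and the tuple in Proposition \ref{p:complete} is finite-dimensional. So for these graphs operator positivity is undecidable too. For $G=C_4$ this gives an elementary proof of the undecidability theorem of \cite{MSZ} for tensor products, with two hermitian generators in each factor.
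\end{rem}

\end{document}
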